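\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\rank}{rank}
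\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Spectra of finitely generated $\ell$-groups]{The spectrum problem for finitely generated Abelian $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an intrinsic characterization of the prime spectra of finitely generated Abelian $\ell$-groups and MV-algebras. They are exactly the second countable, completely normal spectral spaces that carry an integer-valued function which is strictly monotone for the specialization order and upper semicontinuous for the patch topology. Such functions define a dimension, and we prove a Menger--N\"obeling theorem for it: every space as above of dimension $d$ is the spectrum of an $\ell$-group with $2d+2$ generators and of an MV-algebra with $2d+1$ generators. These bounds are optimal for every $d$. Krull dimension does not suffice: there is a countable $\ell$-group with strong order-unit whose spectrum has Krull dimension one and is not the spectrum of any finitely generated $\ell$-group. As applications, we axiomatize, among countable lattices, the lattices of principal ideals of finitely generated $\ell$-groups, and we show that the real spectrum of every finitely generated commutative ring is the spectrum of a finitely generated MV-algebra.
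\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Once a class of algebras has been given a notion of spectrum, one wants to know which spaces occur. Stone \cite{Stone} settled this question for distributive lattices, and Hochster \cite{Hochster} did so for commutative rings. A finer question asks which spaces occur when the algebra is finitely generated. The model answer is the theorem of Menger and N\"obeling \cite[Chapter V]{HW}: a compact metrizable space embeds into some $\R^n$ if and only if its covering dimension $d$ is finite, and then one can take $n=2d+1$. Through Gelfand duality, this describes the maximal spectra of finitely generated commutative unital $C^*$-algebras.

Here we answer the finer question for the prime spectra of Abelian lattice-ordered groups, which we call \emph{$\ell$-groups}. An \emph{ideal} of an $\ell$-group $G$ is a convex subgroup that is also a sublattice. A proper ideal $P$ is \emph{prime} if $G/P$ is linearly ordered. The \emph{spectrum} $\Spec(G)$ is the set of prime ideals, with the topology generated by the sets $\{P\mid g\notin P\}$ for $g\in G$. If $G$ has a strong order-unit, as all finitely generated $\ell$-groups do, then $\Spec(G)$ is a spectral space. It is also \emph{completely normal}: the closure of each point is a chain in the specialization order. By Mundici's equivalence \cite[Chapter 7]{CDM}, the spectra of $\ell$-groups with a strong order-unit are the same spaces as the spectra of MV-algebras.

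The task of describing these spaces is known as the \emph{spectrum problem}; see \cite[Section 20.3]{Mundici}. Delzell and Madden \cite{DM} showed that complete normality is not sufficient in general. Wehrung \cite{Wehrung} proved that it is sufficient for second countable spaces, which solves the problem for countable $\ell$-groups. Plo\v{s}\v{c}ica and Wehrung \cite{PW} then solved it in cardinality $\aleph_1$. These constructions introduce new generators infinitely many times, so they do not tell which spaces come from finitely generated $\ell$-groups.

Finitely generated $\ell$-groups are the setting of the geometric theory of Baker and Beynon \cite{Baker,Beynon}. Panti \cite{Panti} described the prime ideals of the free $\ell$-group $\F_n$ on $n$ generators by means of tuples of orthonormal vectors. Carai, Lapenta, and Spada \cite{CLS} extended Baker--Beynon duality beyond the semisimple case. They showed that the spectra of $n$-generated $\ell$-groups are the $T_0$-reflections of the Zariski closed subsets of $\mathcal U^n\setminus\{\mathbf 0\}$, where $\mathcal U$ is an ultrapower of $\R$. A description of spectra through images of lattices of rational polyhedra is given by Lenzi and Di Nola \cite{LD}. These results describe a spectrum through its position in an ambient space. They leave open how to recognize, from the topology of a space alone, whether it has such coordinates in a finite dimension.

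In this paper we give such a criterion. Call $\rho\colon X\to\N$ a \emph{dimension function} on a spectral space $X$ if $\rho(x)<\rho(y)$ whenever $x$ is a proper specialization of $y$, and each set $\{x\mid\rho(x)\le k\}$ is open in the patch topology. Our main result (Theorem~\ref{t:main}) is the following.
\begin{quote}
\emph{A space is homeomorphic to the spectrum of a finitely generated $\ell$-group if and only if it is a second countable, completely normal spectral space that admits a dimension function. If the function takes values in $\{0,\dots,d\}$, then $2d+2$ generators suffice.}
\end{quote}
The obvious necessary condition, finite Krull dimension, is strictly weaker than the existence of a dimension function.

In Section~\ref{sec:prelim} we fix notation. In Section~\ref{sec:dimension} we study the dimension defined by these functions, and we express it by a first-order sentence in the lattice of compact open sets (Proposition~\ref{p:first-order}). Section~\ref{sec:charts} is the core of the paper. There we approximate a space by maps into simplicial fans and show how to refine such maps while staying in a fixed $\R^{2d+2}$. In Section~\ref{sec:main} we pass to the limit and prove the main theorem. In Section~\ref{sec:sharp} we show that the number of generators is optimal (Theorem~\ref{t:sharp}), separate the new dimension from Krull dimension (Theorem~\ref{t:krull}), and give applications.

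The plan of building, in finite stages, a homomorphism from a lattice of polyhedral sets onto a given lattice is Wehrung's \cite{Wehrung}. What is new is the control of the ambient dimension. For this we adapt to spectral spaces two ideas from classical dimension theory: separators in general position \cite{HW} and Ostrand's covers by families of disjoint sets \cite{Ostrand}. We combine them with a doubling of vertices (Lemma~\ref{l:doubling}).

For background we refer to \cite{BKW} on $\ell$-groups, to \cite{CDM} on MV-algebras, and to \cite{DST} on spectral spaces.

\section{Spectral spaces and fans}\label{sec:prelim}

Let $X$ be a spectral space. We write $\K(X)$ for its lattice of compact open subsets. By Stone duality, $\K(X)$ determines $X$ up to homeomorphism. It is countable exactly when $X$ is second countable. The Boolean combinations of members of $\K(X)$ are called \emph{constructible}. They are the clopen sets of the \emph{patch topology}, which is compact and Hausdorff. The words ``open'' and ``closed'' without qualification refer to the original topology.

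We write $x\le y$ when $x$ lies in the closure of $\{y\}$. Thus open sets are upsets, and $X$ is completely normal when $\dn y$ is a chain for every $y$. The \emph{Krull dimension} of $X$ is the supremum of the lengths $k$ of the chains $x_0<\dots<x_k$. We use the following standard facts about a patch-closed set $E\seq X$; see \cite[Chapters 1 and 4]{DST}.
\begin{itemize}
\item The closure of $E$ is $\dn E$.
\item Every open set containing $E$ includes a compact open set containing $E$.
\item The intersection of the compact open sets containing $E$ is $\up E$.
\end{itemize}
We call two sets \emph{incomparable} if no point of one is comparable with a point of the other. In particular, incomparable sets are disjoint.

\begin{lemma}\label{l:separation}
Let $X$ be a completely normal spectral space. Let $E_1,\dots,E_r$ be pairwise incomparable patch-closed sets, and let $V_i\supseteq E_i$ be open. Then there are pairwise disjoint $O_i\in\K(X)$ with $E_i\seq O_i\seq V_i$.
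\end{lemma}
\begin{proof}
Two points with a common upper bound are comparable, so the sets $\up E_i$ are pairwise disjoint. Each $\up E_i$ is the intersection of the downward directed family of the compact open sets between $E_i$ and $V_i$. The claim follows from compactness of the patch topology.
\end{proof}

Let $G$ be an $\ell$-group with a strong order-unit. In $\Spec(G)$ we have $P\le Q$ if and only if $Q\seq P$. The map $\langle g\rangle\mapsto\{P\mid g\notin P\}$ is an isomorphism from the lattice of principal ideals of $G$ onto $\K(\Spec(G))$; see \cite[Chapitre 10]{BKW}.

We identify $\F_n$ with the $\ell$-group of functions $\R^n\to\R$ generated by the coordinate functions $\xi_1,\dots,\xi_n$ \cite{Baker}. Its elements are the finite joins of finite meets of linear forms with integer coefficients. We write $\F_n^+$ for the set of its non-negative elements, and $t^+$ for $t\vee0$.

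A \emph{cone} will always be the set of non-negative linear combinations of finitely many linearly independent rational vectors in $\R^n$. Its relative interior is denoted by $\sigma^\circ$. A \emph{fan} is a finite set of cones, closed under taking faces, any two of which meet in a common face. Its union is denoted by $|\Sigma|$ and need not be all of $\R^n$. The one-dimensional cones are the \emph{rays}, and we do not distinguish between a ray and a chosen rational generator of it.

Every finite union of cones is the zero set of an element of $\F_n^+$. Indeed, a cone defined by integral inequalities $l_i\ge0$ is the zero set of $\sum_i(-l_i)^+$, and unions correspond to meets.

\section{The constructible dimension}\label{sec:dimension}

\begin{definition}\label{d:dimension}
A \emph{dimension function} on a spectral space $X$ is a map $\rho\colon X\to\N$ such that:
\begin{enumerate}[label=(D\arabic*)]
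\item\label{D1} $x<y$ implies $\rho(x)<\rho(y)$;
\item\label{D2} $\{x\mid\rho(x)\le k\}$ is open in the patch topology for every $k$.
\end{enumerate}
By compactness, every dimension function is bounded. The \emph{constructible dimension} $\cdim X$ is the least $d\in\N$ such that $X$ has a dimension function with values in $\{0,\dots,d\}$. If $X$ has no dimension function, we set $\cdim X=\infty$.
\end{definition}

By \ref{D1}, the Krull dimension of $X$ is at most $\cdim X$. Dimension functions of a related kind are used in tensor triangular geometry; see \cite{Stevenson}. Our guiding example is the following one, where $\rank$ denotes the torsion-free rank of an Abelian group.

\begin{proposition}\label{p:necessity}
If $G$ is an $n$-generated $\ell$-group, then $\rho(P)=\rank(G/P)-1$ is a dimension function on $\Spec(G)$, with values in $\{0,\dots,n-1\}$.
\end{proposition}
\begin{proof}
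Let $g_1,\dots,g_n$ generate $G$. Every subgroup of a linearly ordered group is a sublattice, so the images of the $g_i$ generate $G/P$ as a group. Hence $1\le\rank(G/P)\le n$. If $Q\subsetneq P$ are prime, then $G/P$ is the quotient of $G/Q$ by a non-zero torsion-free subgroup. This gives \ref{D1}.

Now let $\rank(G/P)=r$. There are $n-r$ linearly independent vectors $c\in\Z^n$ with $\sum_ic_ig_i\in P$. The primes containing these $n-r$ elements form a constructible neighborhood of $P$ on which the rank is at most $r$. This gives \ref{D2}.
\end{proof}

We next translate Definition~\ref{d:dimension} into the language of bounded lattices. Define formulas $\delta_k(a)$, for $k\ge-1$, by letting $\delta_{-1}(a)$ be $a=1$ and
\[
\delta_k(a)\quad\text{be}\quad\forall b\,\exists c\,\bigl(b\wedge c\le a\ \text{ and }\ \delta_{k-1}(b\vee c)\bigr).
\]

\begin{proposition}\label{p:first-order}
Let $X$ be a spectral space and $d\in\N$. Then $\cdim X\le d$ if and only if $\K(X)$ satisfies $\delta_d(0)$.
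\end{proposition}
\begin{proof}
Let $\rho$ be a dimension function. We show by induction on $k$ that $\delta_k(a)$ holds whenever $\rho\le k$ on $X\setminus a$. The case $k=-1$ is clear. Let $k\ge0$ and $b\in\K(X)$. By \ref{D1}, we have $\rho<k$ on $\dn(b\setminus a)\setminus b$. Hence the patch-closed set $\{x\notin b\mid\rho(x)\ge k\}$ misses the closed set $\dn(b\setminus a)$, and it is contained in some $c\in\K(X)$ that misses it too. Then $b\cap c\seq a$, and $\rho\le k-1$ outside $b\cup c$, so $\delta_{k-1}(b\cup c)$ holds.

Conversely, assume $\delta_d(0)$. Let $\rho(x)$ be the least $k$ such that $\delta_k(a)$ holds for some $a$ with $x\notin a$. Then $0\le\rho\le d$, and \ref{D2} is immediate. Let $x<y$, put $k=\rho(y)$, and choose $a$ with $y\notin a$ and $\delta_k(a)$. Take $b\in\K(X)$ containing $y$ but not $x$, and let $c$ be given by $\delta_k(a)$. Since $b\cap c\seq a$, we have $y\notin c$, and hence $x\notin c$. Thus $x\notin b\cup c$ and $\delta_{k-1}(b\cup c)$ holds. Therefore $\rho(x)<k$.
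\end{proof}

\begin{remark}
The sentence $\delta_d(0)$ has the quantifier prefix $\forall b_0\exists c_0\cdots\forall b_d\exists c_d$. Moving all the universal quantifiers to the front gives the elementary description of ``Krull dimension at most $d$'' in \cite{CL}. So the two dimensions differ only in whether $c_i$ may depend on the later elements $b_j$.
\end{remark}

\begin{corollary}\label{c:heyting}
If $\K(X)$ is a Heyting algebra and $X\neq\emptyset$, then $\cdim X$ is the Krull dimension of $X$.
\end{corollary}
\begin{proof}
We show by induction on $k$ that $\delta_k(a)$ holds whenever all chains in $X\setminus a$ have at most $k+1$ points. Given $b$, take $c=b\to a$, which is the complement of $\dn(b\setminus a)$. Every point outside $b\cup c$ lies strictly below a point of $X\setminus a$. So the chains outside $b\cup c$ have at most $k$ points, and $\delta_{k-1}(b\cup c)$ holds.
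\end{proof}

\section{Charts and their refinements}\label{sec:charts}

\begin{assumption}\label{a:standing}
Throughout this section, $X$ is a completely normal spectral space, $\rho\colon X\to\{0,\dots,d\}$ is a dimension function, and $n=2d+2$.
\end{assumption}

\begin{definition}\label{d:chart}
A \emph{chart} is a pair $(\Sigma,f)$, where $\Sigma$ is a fan in $\R^n$ and $f\colon X\to\Sigma$ is a map such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} for each ray $v$ of $\Sigma$, the set $U_v=\{x\mid v\text{ is a ray of }f(x)\}$ is compact open;
\item\label{C2} $\dim f(x)\ge2\rho(x)+2$ for every $x\in X$.
\end{enumerate}
A chart $(\Sigma',f')$ \emph{refines} $(\Sigma,f)$ if every cone of $\Sigma'$ is contained in a cone of $\Sigma$, and $f'(x)^\circ\seq f(x)^\circ$ for every $x$.
\end{definition}

One may think of $f(x)^\circ$ as the set of positions still available for the point $x$. Refining a chart can only lower $\dim f(x)$, and \ref{C2} guarantees that enough room is always left.

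A \emph{bound} is a map $N\colon X\to\N$ with constructible fibers such that $\rho(x)<N(x)$ for all $x$. A point $x$ is \emph{$N$-tight} if $N(x)=\rho(x)+1$. By \ref{C1} and \ref{C2}, every chart gives an order-preserving bound
\[
N_f(x)=\bigl\lfloor\tfrac12\dim f(x)\bigr\rfloor\le d+1.
\]

\subsection{Separation in general position}
The next lemma says that separators can be chosen to avoid all tight points.

\begin{lemma}\label{l:general-position}
Let $N$ be a bound, let $V_1,\dots,V_r\in\K(X)$, and put $U=V_1\cup\dots\cup V_r$. Let $E_i\seq V_i$ be pairwise disjoint constructible sets that are closed in $U$. Then there are pairwise disjoint $O_i\in\K(X)$ with $E_i\seq O_i\seq V_i$ whose union contains every $N$-tight point of $U$.
\end{lemma}
\begin{proof}
For $j\ge1$, let $Z_j$ be the set of $x\in U$ with $N(x)=j$ and $\rho(x)\ge j-1$. It is patch-closed by \ref{D2}. Since $\rho=j-1$ on $Z_j$, it is an antichain. The tight points of $U$ are the points of the sets $Z_j$, and only finitely many of these sets are non-empty.

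We partition $Z_1,Z_2,\dots$ in turn into patch-closed pieces $Z_{j,i}\seq V_i$, so that for each $j$ the sets
\[
E_i^j=E_i\cup Z_{1,i}\cup\dots\cup Z_{j,i}\qquad(i=1,\dots,r)
\]
are pairwise incomparable. The sets $E_i^0=E_i$ are pairwise incomparable because they are disjoint and closed in $U$.

Suppose that the sets $E_i^{j-1}$ have been defined. By Lemma~\ref{l:separation}, choose pairwise disjoint $O_i'\in\K(X)$ with $E_i^{j-1}\seq O_i'\seq V_i$. Put a point of $Z_j$ in $Z_{j,i}$ if it lies in $O_i'$. If it lies in none of the $O_i'$, put it in $Z_{j,i}$ for the least $i$ such that it lies in $V_i$. The pieces are patch-closed.

Let $z\in Z_{j,i}$ be comparable with $x\in E_{i'}^j$. We must show that $i=i'$. If $x\in Z_{j,i'}$, then $x=z$ and we are done. So let $x\in E_{i'}^{j-1}$. If $x\le z$, then $z\in O_{i'}'$ because open sets are upsets. If $z<x$, then $\rho(x)\ge j$, so $x$ is not in $Z_1\cup\dots\cup Z_{j-1}$ and hence $x\in E_{i'}$. As $E_{i'}$ is closed in $U$, we get $z\in E_{i'}\seq O_{i'}'$. In both cases $i=i'$.

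To finish, apply Lemma~\ref{l:separation} to the sets $E_i^j$ for $j$ large.
\end{proof}

\subsection{Cutting a chart}
Let $\lambda\colon|\Sigma|\to\R$ agree on each cone of $\Sigma$ with a linear form with rational coefficients. We call a ray \emph{positive} or \emph{negative} according to the sign of $\lambda$ on it.

\begin{lemma}\label{l:cutting}
Let $(\Sigma,f)$ be a chart and let $\lambda$ be as above.
\begin{enumerate}
\item\label{i:cut1} There is a refinement $(\Sigma',f')$ such that $\lambda$ does not change sign on any cone of $\Sigma'$.
\item\label{i:cut2} Suppose that every cone $f(x)$ with a positive ray also has a negative ray. Then $(\Sigma',f')$ can be chosen so that $\lambda\le0$ on $f'(x)$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item \ref{i:cut1}. Call a two-dimensional cone \emph{mixed} if it has a positive and a negative ray. If $\Sigma$ has no mixed cones, we are done. Otherwise, choose generators $u,v$ of a mixed cone with $\lambda(u)=1$ and $\lambda(v)=-1$. Let $\Sigma'$ be the stellar subdivision of $\Sigma$ at $w=u+v$. Since $\lambda(w)=0$, it has fewer mixed cones than $\Sigma$. So it suffices to extend $\Sigma'$ to a chart refining $(\Sigma,f)$.

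Apply Lemma~\ref{l:general-position} to the bound $N_f$ and the sets
\[
V_1=U_u,\qquad V_2=U_v,\qquad E_1=U_u\setminus U_v,\qquad E_2=U_v\setminus U_u,
\]
obtaining $O_1$ and $O_2$. If $x\notin U_u\cap U_v$, set $f'(x)=f(x)$. If $x\in U_u\cap U_v$, obtain $f'(x)$ from $f(x)$ by replacing the two generators $u,v$ with
\[
u,w\ \text{ if }x\in O_1,\qquad v,w\ \text{ if }x\in O_2,\qquad w\text{ alone otherwise}.
\]
Then $f'(x)\in\Sigma'$ and $f'(x)^\circ\seq f(x)^\circ$. The sets attached by $f'$ to $u$, $v$, and $w$ are $O_1$, $O_2$, and $U_u\cap U_v$, and those attached to the other rays are unchanged. So \ref{C1} holds. The dimension of the cone drops only in the last case, and then by one. In that case $x$ is not $N_f$-tight, so $\dim f(x)\ge2\rho(x)+4$. Hence \ref{C2} holds.

Item \ref{i:cut2}. We perform the same step with a larger set $E_2$. Put $U=U_u\cup U_v$, let $A$ be the union of the sets $U_{v'}$ over the negative rays $v'\ne v$, and take
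\[
E_2=(U_v\setminus U_u)\cup(U\setminus A).
\]
This set is constructible and closed in $U$. If $x\in U_u\setminus A$, then $f(x)$ has a negative ray by hypothesis, and this ray must be $v$. Hence $E_2\seq U_v$, and so $E_2$ is disjoint from $E_1$. Thus Lemma~\ref{l:general-position} still applies.

We claim that $f'$ again satisfies the hypothesis. If $f'(x)$ has a positive ray, then so does $f(x)$, and hence $f(x)$ has a negative ray. If $x\in A$, then a negative ray other than $v$ belongs to both $f(x)$ and $f'(x)$. Otherwise $x\in U_v\setminus A\seq E_2\seq O_2$, so $v$ is a ray of $f'(x)$. This proves the claim. When no mixed cones are left, the hypothesis says that no cone $f'(x)$ has a positive ray.
\end{proof}

\begin{corollary}\label{c:linear}
For every $t\in\F_n$, every chart has a refinement on whose cones $t$ is linear.
\end{corollary}
\begin{proof}
Write $t$ as a join of meets of linear forms $l_1,\dots,l_r$, and apply Lemma~\ref{l:cutting}(\ref{i:cut1}) to each difference $l_i-l_j$ in turn. On each cone of the resulting fan the forms are pairwise comparable, so $t$ agrees with one of them.
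\end{proof}

\subsection{Defining a compact open set}
Fix a chart $(\Sigma,f)$ and $W\in\K(X)$. We want a refinement in which $W$ is defined by an element of $\F_n$. We first stratify $X$, then cover it by $d+1$ families of disjoint open sets, and finally place a thickened copy of the nerve of this cover inside $|\Sigma|$. Let $\chi\colon X\to\{0,1\}$ be the characteristic function of $W$.

\begin{lemma}\label{l:strata}
There is an order-preserving bound $r\le N_f$ such that, whenever $x\le y$ and $r(x)=r(y)$, we have $f(x)=f(y)$ and $\chi(x)=\chi(y)$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the finite family consisting of $W$ and the sets $U_v$. We construct closed constructible sets $X=Y_{d+1}\supseteq Y_d\supseteq\dots\supseteq Y_0$ such that
\[
\{x\mid N_f(x)\le k\}\seq Y_k\seq\{x\mid\rho(x)<k\}.
\]
These inclusions hold for $k=d+1$. Given $Y_k$ with $k\ge1$, put
\[
B=\{x\mid N_f(x)\le k-1\}\cup\bigcup_{V\in\mathcal W}\bigl(\dn(V\cap Y_k)\setminus V\bigr).
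\]
This is a closed subset of $Y_k$. Each point of $\dn(V\cap Y_k)\setminus V$ lies strictly below a point of $Y_k$. So by \ref{D1}, and because $N_f$ is a bound, we have $\rho<k-1$ on $B$. Hence the patch-closed set $\{x\mid\rho(x)\ge k-1\}$ is contained in some $O\in\K(X)$ disjoint from $B$. Put $Y_{k-1}=Y_k\setminus O$. It contains $B$ and satisfies the required inclusions. Note that $Y_0=\emptyset$.

Let $r(x)$ be the least $k$ with $x\in Y_k$. Then $r$ is an order-preserving bound and $r\le N_f$. Suppose that $x\le y$ and $r(x)=r(y)=k$, and let $V\in\mathcal W$. If $x\in V$, then $y\in V$. If $y\in V$ and $x\notin V$, then $x\in\dn(V\cap Y_k)\setminus V\seq Y_{k-1}$, which is impossible. So $x$ and $y$ belong to the same members of $\mathcal W$.
\end{proof}

A \emph{label} is a triple $q=(k_q,\gamma_q,\eps_q)$, where
\[
1\le k_q\le d+1,\qquad\gamma_q\in\Sigma,\qquad\dim\gamma_q\ge2k_q,\qquad\eps_q\in\{0,1\}.
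\]
We call $k_q$ the \emph{color} of $q$. A set of labels is \emph{rainbow} if it contains at most one label of each color.

\begin{lemma}\label{l:cover}
There are sets $O_q\in\K(X)$, one for each label $q$, such that for every $x\in X$ the set $\alpha(x)=\{q\mid x\in O_q\}$ has the following properties.
\begin{enumerate}
\item\label{i:cov1} $\alpha(x)$ is rainbow and has more than $\rho(x)$ elements.
\item\label{i:cov2} $\gamma_q$ is a face of $f(x)$ for all $q\in\alpha(x)$, and $\gamma_q=f(x)$ for some $q\in\alpha(x)$.
\item\label{i:cov3} $x\in W$ if and only if $\eps_q=1$ for some $q\in\alpha(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be given by Lemma~\ref{l:strata}. We treat the colors $k=1,\dots,d+1$ in this order. Once the colors up to $k$ have been treated, put
\[
N_k(x)=\bigl|\{q\mid k_q\le k\text{ and }x\in O_q\}\bigr|+\max(r(x)-k,0).
\]
We will ensure that each $N_k$ is a bound. This holds for $N_0=r$.

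For each label $q$ of color $k$, define
\begin{align*}
V_q&=\{x\mid r(x)\ge k,\ \gamma_q\text{ is a face of }f(x),\text{ and }\chi(x)\ge\eps_q\},\\
E_q&=\{x\mid r(x)=k,\ f(x)=\gamma_q,\text{ and }\chi(x)=\eps_q\}.
\end{align*}
The sets $V_q$ are compact open. Since $\dim f(x)\ge2r(x)$ for all $x$, their union is $U=\{x\mid r(x)\ge k\}$. The sets $E_q\seq V_q$ are constructible and pairwise disjoint. By Lemma~\ref{l:strata} they satisfy $\dn E_q\cap U=E_q$, so they are closed in $U$. Apply Lemma~\ref{l:general-position} with the bound $N_{k-1}$ to obtain pairwise disjoint $O_q\in\K(X)$ with $E_q\seq O_q\seq V_q$.

If $x\notin U$, or if $x$ lies in one of these $O_q$, then $N_k(x)=N_{k-1}(x)$. In the remaining case $N_k(x)=N_{k-1}(x)-1$, and $x$ is not $N_{k-1}$-tight. Hence $N_k$ is a bound.

At the end $N_{d+1}(x)=|\alpha(x)|$, which proves item \ref{i:cov1}. Items \ref{i:cov2} and \ref{i:cov3} hold because $O_q\seq V_q$ for all $q$, and because $\alpha(x)$ contains the label $(r(x),f(x),\chi(x))$.
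\end{proof}

To recover \ref{C2}, we now replace each vertex of the nerve by two nearby rays. Generic position would not keep the resulting cones from overlapping, as they may have full dimension. They fit together because the two rays are close to each other.

\begin{lemma}\label{l:doubling}
There are rational vectors $p_q^+,p_q^-\in\gamma_q^\circ$, for each label $q$, with the following property. For every rainbow set $\alpha$, the vectors $p_q^\pm$ with $q\in\alpha$ generate a cone $\sigma_\alpha$ of dimension $2|\alpha|$, and
\[
\sigma_\alpha\cap\sigma_\beta=\sigma_{\alpha\cap\beta}\qquad\text{for all rainbow sets }\alpha,\beta.
\]
\end{lemma}
\begin{proof}
Let $a_q$ and $b_q$ range over the linear span of $\gamma_q$. For rainbow sets $\alpha$ and $\beta$, consider the family
\begin{equation}\label{eq:family}
(a_q)_{q\in\alpha\cup\beta},\qquad(b_q)_{q\in\alpha\cap\beta}.
\end{equation}
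It has at most two members of each color. List its members by increasing color. If the $j$-th member has label $q$, then $j\le2k_q\le\dim\gamma_q$, so it can be chosen outside the span of the preceding ones. Thus \eqref{eq:family} is linearly dependent only on a proper algebraic subset of $\prod_q(\spn\gamma_q)^2$. There are finitely many pairs $\alpha,\beta$. Hence we can fix rational vectors $a_q\in\gamma_q^\circ$ and $b_q\in\spn\gamma_q$ for which all the families \eqref{eq:family} are linearly independent.

Linear independence is an open condition. So for a sufficiently small rational $\eta>0$, the family
\begin{equation}\label{eq:perturbed}
(a_q+\eta\theta_qb_q)_{q\in\alpha\triangle\beta},\qquad(a_q)_{q\in\alpha\cap\beta},\qquad(b_q)_{q\in\alpha\cap\beta}
\end{equation}
is linearly independent for all rainbow sets $\alpha,\beta$ and all choices of $\theta_q\in[-1,1]$. Here $\triangle$ denotes symmetric difference. We may also assume that the vectors $p_q^\pm=a_q\pm\eta b_q$ lie in $\gamma_q^\circ$. Taking $\alpha=\beta$ shows that $\sigma_\alpha$ is a cone of dimension $2|\alpha|$.

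Any point of $\sigma_\alpha\cap\sigma_\beta$ can be written as
\[
\sum_{q\in\alpha}\mu_q(a_q+\eta\theta_qb_q)=\sum_{q\in\beta}\mu_q'(a_q+\eta\theta_q'b_q),
\]
with $\mu_q,\mu_q'\ge0$ and $\theta_q,\theta_q'\in[-1,1]$. This is a linear relation among the members of a family of the form \eqref{eq:perturbed}. Hence $\mu_q=0$ for $q\in\alpha\setminus\beta$, and the point lies in $\sigma_{\alpha\cap\beta}$. The reverse inclusion is clear.
\end{proof}

\begin{proposition}\label{p:define}
For every chart $(\Sigma,f)$ and every $W\in\K(X)$, there are a refinement $(\Sigma',f')$ and $t\in\F_n^+$ such that $t>0$ on $f'(x)^\circ$ for $x\in W$, and $t=0$ on $f'(x)$ for $x\notin W$.
\end{proposition}
\begin{proof}
With the notation of Lemmas~\ref{l:cover} and \ref{l:doubling}, put $f'(x)=\sigma_{\alpha(x)}$, and let $\Sigma'$ consist of the faces of these cones. By Lemma~\ref{l:doubling}, $\Sigma'$ is a fan and the vectors $p_q^\pm$ generate pairwise distinct rays. If $p_q^\pm$ is a ray of $\Sigma'$, then the set attached to it is $O_q$. So \ref{C1} holds. By Lemma~\ref{l:cover}(\ref{i:cov1}), we have $\dim f'(x)=2|\alpha(x)|\ge2\rho(x)+2$, which is \ref{C2}.

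By Lemma~\ref{l:cover}(\ref{i:cov2}), all generators of $f'(x)$ lie in $f(x)$ and at least one lies in $f(x)^\circ$. Hence $f'(x)\seq f(x)$ and $f'(x)^\circ\seq f(x)^\circ$. Thus $(\Sigma',f')$ refines $(\Sigma,f)$.

Choose $t\in\F_n^+$ whose zero set is $\{\mathbf 0\}\cup\bigcup_{y\notin W}f'(y)$. If $x\in W$ and $y\notin W$, then $\alpha(x)\not\seq\alpha(y)$ by Lemma~\ref{l:cover}(\ref{i:cov3}). So $f'(x)\cap f'(y)$ is a proper face of $f'(x)$. Also $\mathbf 0\notin f'(x)^\circ$. Therefore $t>0$ on $f'(x)^\circ$.
\end{proof}

\section{The spectra of finitely generated \texorpdfstring{$\ell$}{l}-groups}\label{sec:main}

We first pass to the limit along a sequence of charts.

\begin{theorem}\label{t:embedding}
Let $X$ be a second countable, completely normal spectral space with $\cdim X\le d$, and let $n=2d+2$. Then $X$ is homeomorphic to the spectrum of an $\ell$-group $G$ generated by elements $g_1,\dots,g_n$ with $0\le g_1\le\dots\le g_n$. In particular, $X$ is homeomorphic to a closed subspace of $\Spec(\F_{2d+2})$.
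\end{theorem}
\begin{proof}
Fix $\rho$ as in Assumption~\ref{a:standing}. Say that a chart $(\Sigma,f)$ is \emph{adapted} to $t\in\F_n^+$ if $t$ is linear on each cone of $\Sigma$. In this case $t$ is either everywhere positive or identically zero on each $f(x)^\circ$, and
\[
S_f(t)=\{x\mid t>0\text{ on }f(x)^\circ\}=\bigcup\{U_v\mid t(v)>0\}
\]
belongs to $\K(X)$. Every refinement $(\Sigma',f')$ is again adapted to $t$, and $S_{f'}(t)=S_f(t)$.

Let $C$ be the cone defined by $0\le\xi_1\le\dots\le\xi_n$. Let $\Sigma_0$ be the fan of its faces, and let $f_0$ be constantly equal to $C$. This is a chart because $\dim C=2d+2$. Enumerate the countable set $\F_n^+\times\F_n^+\times\K(X)$ as $(s_m,t_m,W_m)_{m\in\N}$. We obtain $(\Sigma_{m+1},f_{m+1})$ from $(\Sigma_m,f_m)$ by three successive refinements.
\begin{enumerate}[label=(\roman*)]
\item\label{i:step1} Apply Proposition~\ref{p:define} to $W_m$.
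\item\label{i:step2} By Corollary~\ref{c:linear}, pass to a chart $(\Sigma,f)$ adapted to $s_m$ and $t_m$.
\item\label{i:step3} If $S_f(s_m)\seq S_f(t_m)$, choose a positive integer $k$ such that $\lambda=s_m-kt_m$ is negative on every ray of $\Sigma$ on which $t_m$ is positive. If $\lambda$ is positive on a ray of $f(x)$, then $x\in S_f(s_m)\seq S_f(t_m)$, so $\lambda$ is negative on another ray of $f(x)$. By Lemma~\ref{l:cutting}(\ref{i:cut2}), pass to a refinement $(\Sigma',f')$ in which $s_m\le kt_m$ on every $f'(x)$. If the inclusion fails, do nothing.
\end{enumerate}

By \ref{i:step2}, for each $t\in\F_n^+$ the set $S_{f_m}(t)$ is defined for all large $m$ and does not depend on $m$. Call it $S(t)$. Evaluating at a point of $f_m(x)^\circ$ for large $m$ shows that $S$ is order-preserving and that $S(s+t)=S(s)\cup S(t)$. Hence
\[
J=\{t\in\F_n\mid S(|t|)=\emptyset\}
\]
is an ideal. Let $G=\F_n/J$ and $g_i=\xi_i/J$. Every function vanishing on $C$ belongs to $J$, so $0\le g_1\le\dots\le g_n$.

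We claim that, for $s,t\in\F_n^+$,
\begin{equation}\label{eq:order}
\langle s/J\rangle\seq\langle t/J\rangle\iff S(s)\seq S(t).
\end{equation}
The left-hand side means that $(s-kt)^+\in J$ for some positive integer $k$. If it holds, then the inequality $s\le kt+(s-kt)^+$ gives $S(s)\seq S(t)$. Conversely, if $S(s)\seq S(t)$, then step \ref{i:step3} provides $k$ such that $(s-kt)^+$ vanishes on $f_m(x)$ for all $x$ and all large $m$. So $(s-kt)^+\in J$.

By \ref{i:step1}, the map $S\colon\F_n^+\to\K(X)$ is onto. By \eqref{eq:order}, it induces an order isomorphism from the lattice of principal ideals of $G$ onto $\K(X)$. Thus $\K(\Spec(G))\cong\K(X)$, and Stone duality gives $\Spec(G)\cong X$. Finally, $\Spec(G)$ is homeomorphic to the closed subspace of $\Spec(\F_n)$ formed by the primes containing $J$.
\end{proof}

We can now solve the spectrum problem in the finitely generated case.

\begin{theorem}\label{t:main}
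For a topological space $X$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i:m1} $X$ is homeomorphic to the spectrum of a finitely generated $\ell$-group.
\item\label{i:m2} $X$ is homeomorphic to the spectrum of a finitely generated MV-algebra.
\item\label{i:m3} $X$ is a second countable, completely normal spectral space that admits a dimension function.
\end{enumerate}
If these conditions hold and $d=\cdim X$, then $2d+2$ generators suffice in \ref{i:m1} and $2d+1$ generators suffice in \ref{i:m2}.
\end{theorem}
\begin{proof}
We use Mundici's equivalence \cite[Chapter 7]{CDM}. Every MV-algebra is the interval $[0,u]$ of an $\ell$-group $G$ with strong order-unit $u$, and the two algebras have homeomorphic spectra. A subset of $[0,u]$ generates the MV-algebra if and only if, together with $u$, it generates $G$. In particular, \ref{i:m2} implies \ref{i:m1}.

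A finitely generated $\ell$-group is countable and has a strong order-unit. So \ref{i:m1} implies \ref{i:m3} by Proposition~\ref{p:necessity}.

Assume \ref{i:m3}, and take $G$ as in Theorem~\ref{t:embedding}. Then $g_{2d+2}$ is a strong order-unit of $G$, and the MV-algebra $[0,g_{2d+2}]$ is generated by $g_1,\dots,g_{2d+1}$. This gives \ref{i:m2} and both bounds.
\end{proof}

Combined with \cite[Section 4]{CLS}, Theorem~\ref{t:main} says that the spaces in \ref{i:m3} are exactly the $T_0$-reflections of the Zariski closed subsets of the spaces $\mathcal U^n\setminus\{\mathbf 0\}$ with $n$ finite, for the topology defined by $\ell$-group terms.

\section{Sharpness and applications}\label{sec:sharp}

For a non-empty space $X$ satisfying the conditions of Theorem~\ref{t:main}, let $\gen X$ be the least number of generators of an $\ell$-group with spectrum $X$.

\begin{theorem}\label{t:sharp}
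If $d=\cdim X$, then $d+1\le\gen X\le2d+2$. For every $d\in\N$, each of the two bounds is attained by the spectrum of a finitely presented $\ell$-group.
\end{theorem}
\begin{proof}
The inequalities follow from Proposition~\ref{p:necessity} and Theorem~\ref{t:main}. The lexicographically ordered group $\Z^{d+1}$ is a quotient of $\F_{d+1}$ and has a chain of $d+1$ prime ideals. Hence $\cdim\Spec(\F_{d+1})=d$, and the lower bound is attained.

Let $\Sigma$ be the fan in $\R^{2d+3}$ whose cones are generated by at most $d+1$ of the standard basis vectors. Let $G$ be the $\ell$-group of restrictions to $|\Sigma|$ of the elements of $\F_{2d+3}$. It is finitely presented \cite{Beynon}. Put $X=\Spec(G)$. The meet of any $d+2$ of the coordinate functions is $0$ in $G$, so each prime ideal contains all but at most $d+1$ of them. By Proposition~\ref{p:necessity}, $\cdim X\le d$.

Recall that, for every ideal $J$ of $\F_m$, the maximal spectrum $\Max(\F_m/J)$ is homeomorphic to the common zero set of $J$ in the unit sphere $\mathbb S^{m-1}$; see \cite[Section 1]{CLS}. So the subspace of closed points of $X$ is the $d$-skeleton of a $(2d+2)$-dimensional simplex, and it embeds into $\mathbb S^{m-1}$ for $m=\gen X$. This skeleton does not embed into $\mathbb S^{2d}$. For $d\ge1$ this is the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Matousek}, and for $d=0$ the skeleton has three points. Hence $\gen X\ge2d+2$. The upper bound now forces $\gen X=2d+2$ and $\cdim X=d$.
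\end{proof}

Since an MV-algebra with $m$ generators corresponds to an $\ell$-group with $m+1$ generators, the bound $2d+1$ in Theorem~\ref{t:main} is optimal as well.

We next show that $\cdim$ cannot be replaced by Krull dimension, even for very small spaces.

\begin{example}\label{e:GY}
Let $Y$ be a countable compact Hausdorff space. Let $G_Y$ be the group of pairs $(a,b)$, where $a\colon Y\to\Z$ is continuous and $b\colon Y\to\Z$ has finite support. We order it pointwise, comparing the values $(a(y),b(y))$ lexicographically. Then $G_Y$ is a countable $\ell$-group with strong order-unit $(1,0)$. For $y\in Y$, consider the prime ideals
\[
M_y=\{(a,b)\mid a(y)=0\},\qquad P_y=\{(a,b)\mid a(y)=b(y)=0\}.
\]
There are no others. Indeed, let $e_y=(0,b_y)$, where $b_y$ is the characteristic function of $\{y\}$. A prime that omits $e_y$ contains $P_y$, because $|g|\wedge e_y=0$ for all $g\in P_y$. It is then equal to $P_y$, since every non-zero ideal of $G_Y/P_y$ contains the class of $e_y$. A prime that contains every $e_y$ comes from a prime of the $\ell$-group of continuous maps $Y\to\Z$, so it is some $M_y$.

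Thus $\Spec(G_Y)$ is countable, and as a poset it is the disjoint union of the two-element chains $M_y<P_y$.
\end{example}

\begin{theorem}\label{t:krull}
Endow ordinals with the order topology.
\begin{enumerate}
\item\label{i:k1} If $Y=\omega^k+1$ with $1\le k<\omega$, then $\Spec(G_Y)$ has Krull dimension $1$ and constructible dimension $k+1$. It is the spectrum of a finitely generated $\ell$-group, but at least $k+2$ generators are needed.
\item\label{i:k2} If $Y=\omega^\omega+1$, then $\Spec(G_Y)$ has Krull dimension $1$ and is not homeomorphic to the spectrum of any finitely generated $\ell$-group.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y_i\to y$ with $y_i\ne y$, and let $(a,b)\in G_Y$. For large $i$ we have $a(y_i)=a(y)$ and $b(y_i)=0$, so $(a,b)\in P_{y_i}$ if and only if $(a,b)\in M_y$. Hence $P_{y_i}\to M_y$ in the patch topology. Any dimension function $\rho$ therefore satisfies
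\[
\rho(M_{y_i})<\rho(P_{y_i})\le\rho(M_y)\qquad\text{for large }i.
\]
By induction on $j$, it follows that $\rho(M_y)\ge j$ and $\rho(P_y)\ge j+1$ for all $y$ in the $j$-th Cantor--Bendixson derivative of $Y$. All finite derivatives of $\omega^\omega+1$ are non-empty, so in this case there is no dimension function. Item \ref{i:k2} now follows from Proposition~\ref{p:necessity}.

In item \ref{i:k1}, the same inequality gives $\cdim\Spec(G_Y)\ge k+1$. Conversely, let $\rho(M_y)$ be the Cantor--Bendixson rank of $y$, and put $\rho(P_y)=\rho(M_y)+1\le k+1$. Clearly \ref{D1} holds. Each $P_y$ is patch-isolated, being the only prime that omits $e_y$. Given $y$, choose a clopen neighborhood $A$ of $y$ whose other points have smaller rank. Then
\[
\{M_z\mid z\in A\}\cup\{P_z\mid z\in A\setminus\{y\}\}
\]
is a constructible neighborhood of $M_y$ on which $\rho\le\rho(M_y)$. So \ref{D2} holds. The remaining assertions follow from Theorems~\ref{t:main} and \ref{t:sharp}.
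\end{proof}

We turn to applications. A bounded distributive lattice is called \emph{completely normal} if it satisfies
\[
\forall a\,\forall b\,\exists x\,\exists y\ (a\le b\vee x,\ \ b\le a\vee y,\ \ x\wedge y=0).
\]
This holds exactly when its Stone dual is completely normal; see \cite{Wehrung}. Theorem~\ref{t:main}, Proposition~\ref{p:first-order}, and Corollary~\ref{c:heyting} give the following.

\begin{corollary}\label{c:lattice}
A bounded distributive lattice $D$ is isomorphic to the lattice of principal ideals of a finitely generated $\ell$-group if and only if it is countable, completely normal, and satisfies $\delta_d(0)$ for some $d$. In particular, among countable lattices this property depends only on the first-order theory of $D$. If $D$ is a Heyting algebra, the last condition amounts to finite Krull dimension.
\end{corollary}

Dimension functions restrict to patch-closed subspaces. Hence Proposition~\ref{p:necessity} and Theorem~\ref{t:main} also yield a closure property.

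\begin{corollary}
Every patch-closed subspace of the spectrum of an $n$-generated $\ell$-group is homeomorphic to the spectrum of a $2n$-generated $\ell$-group.
\end{corollary}

It follows from Wehrung's theorem \cite{Wehrung} that the real spectrum $\Sper(A)$ of a countable commutative unital ring $A$ is the spectrum of a countable $\ell$-group. For the rings of algebraic geometry, finitely many generators are enough.

\begin{corollary}\label{c:real}
Let $A$ be a countable Noetherian commutative unital ring of finite Krull dimension $d$; for instance, a finitely generated commutative algebra over $\Z$ or over a countable field. Then $\Sper(A)$ is homeomorphic to the spectrum of an MV-algebra with $2d+1$ generators.
\end{corollary}
\begin{proof}
The space $\Sper(A)$ is spectral and completely normal, and passing to a proper specialization of a point strictly enlarges its support \cite[Section 7.1]{BCR}. It is second countable because $A$ is countable. Let $\rho(x)$ be the Krull dimension of $A/\supp(x)$. Then $\rho\le d$ and \ref{D1} holds. Since $\supp(x)$ is finitely generated, $\{y\mid\supp(y)\supseteq\supp(x)\}$ is a constructible neighborhood of $x$, and $\rho\le\rho(x)$ on it. So \ref{D2} holds, and Theorem~\ref{t:main} applies.
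\end{proof}

\begin{remark}
Two questions are not settled here. First, Theorem~\ref{t:sharp} determines $\gen X$ only within a factor of two, so we do not characterize the spectra of $n$-generated $\ell$-groups for a fixed $n$.

Second, our proof uses the countability of $\F_n$, and Theorem~\ref{t:main} does not carry over to Riesz spaces. The maximal ideals of a finitely generated Riesz space are principal, because every real half-line is a polyhedral cone \cite{Baker}. So the closed points of its spectrum are patch-isolated. This excludes the Cantor space, which has constructible dimension $0$ and is therefore the spectrum of a $2$-generated $\ell$-group.
\end{remark}

\end{document}
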